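\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dn}{\partial_\nu}

\title{Conjugate radii and non-degeneracy for elliptic systems on generic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We fix a smooth semilinear elliptic system in dimension at least three and vary only the domain. On a generic star-shaped domain, an indefinite system has finitely many conjugate radii. If it is irreducible, they are simple, their signed number is the generalised Morse index, and they are exactly the bifurcation radii. We also extend the generic non-degeneracy theorem of Saut and Temam to systems of any size, and we prove a converse of Noether's theorem: for an analytic autonomous variational system on a generic domain, every Jacobi field of a solution with linearly independent components comes from a symmetry of the equation. All this follows from a theorem on the linear and quadratic relations which the Neumann data of a solution can satisfy.
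\end{abstract}

\section{Introduction}
The Morse index theorem turns a spectral quantity into a count: the index of a Riemannian geodesic is the number of its conjugate points. Smale \cite{Smale} proved the analogue for strongly elliptic operators, where one counts the members of a shrinking family of domains on which the Dirichlet problem has a kernel. In both cases the count is finite because eigenvalues move monotonically. For semi-Riemannian geodesics monotonicity is lost. Helfer \cite{Helfer} discovered that their conjugate points need not be isolated, and Piccione and Tausk \cite{PT} showed that they can form any compact set. The index theorem of Musso, Pejsachowicz and Portaluri \cite{MPP} therefore replaces both sides of Morse's formula by topological invariants.

Deng and Jones \cite{DJ} used the Maslov index for scalar equations on shrinking star-shaped domains $r\Omega\subset\R^n$, $0<r\le1$. Portaluri and Waterstraat \cite{PW} then studied the systems
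\begin{equation}\label{nonlin}
J\Delta u+V(x,u)=0\ \text{ in } r\Omega,\qquad u=0\ \text{ on }\partial(r\Omega),
\end{equation}
where $J$ is a diagonal $k\times k$ matrix with entries $\pm1$, $V(x,0)=0$, and $S(x)=V_u(x,0)$ is symmetric. A radius $r$ is \emph{conjugate} if
\begin{equation}\label{lin}
J\Delta u+S(x)u=0\ \text{ in } r\Omega,\qquad u=0\ \text{ on }\partial(r\Omega)
\end{equation}
has a non-trivial solution. They proved that the spectral flow of this family equals a Maslov index if $1$ is not conjugate, and that a non-zero index forces bifurcation when $V$ is a gradient.

Three features of the definite case are missing from this picture. One cannot always reach a non-degenerate domain by shrinking a little. There may be infinitely many conjugate radii. Finally, a conjugate radius need not be a bifurcation radius. The reason is the same each time: the crossing form
\begin{equation}\label{cross}
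\int_{\partial(r\Omega)}(J\dn u\cdot\dn u)\,(x\cdot\nu)\,dS
\end{equation}
has no sign, and its integrand may even vanish identically. One can remove such crossings by changing the equation, as in the proof of the index theorem in \cite{PW} (see also \cite{BJP} for generic metrics), but this says little about the given system. It is natural to ask whether these phenomena are properties of the system or accidents of the domain. Our first result answers this question. Here and below $n\ge3$.

\begin{theorem*}
Let $S$ be any smooth symmetric potential. For a generic star-shaped domain, $1$ is not a conjugate radius and there are only finitely many conjugate radii. If $JS$ is irreducible on every neighbourhood of $0$, then each of them is simple and is a bifurcation radius for every $V$, and the spectral flow is the sum of the signs of \eqref{cross}.
\end{theorem*}

The same difficulty appears for the non-trivial solutions of a system
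\begin{equation}\label{general}
\Delta u+F(x,u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad F(x,0)=0,
\end{equation}
which includes \eqref{nonlin}. For a scalar equation, all solutions are non-degenerate on a generic domain by the work of Saut and Temam \cite{ST} and Henry \cite{Henry}. See \cite{Uhl} for eigenvalue problems, and \cite{BHJY,IP,PZ} for recent scalar results. Transversality can only fail if $\dn w\cdot\dn u\equiv0$ for some non-zero $w$ in the cokernel. For $k=1$ and $u\ne0$ this contradicts unique continuation. For systems it only says that two vectors are orthogonal, and it does happen on every domain, for instance with $w=iu$ for the Ginzburg--Landau equation. We show that degeneracy persists only for reasons of this kind. Theorem \ref{dichotomy} says this for all systems and all solutions. Its simplest forms are as follows.

\begin{theorem*}
On a generic domain with connected boundary the following holds.
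\begin{enumerate}
\item[i)] If $F_u(x,0)$ has $k$ distinct eigenvalues at some boundary point, then all solutions of \eqref{general} are non-degenerate.
\item[ii)] If $F=J\nabla G(u)$ with $G$ real analytic, and $u$ is a solution with linearly independent components, then the kernel of the linearisation at $u$ is the tangent space to the orbit of $u$ under the linear symmetry group of $J$ and $G$.
\end{enumerate}
\end{theorem*}

Both results are derived from one statement, which needs no structural assumption on the system.

\begin{theorem*}
On a generic domain with connected boundary, the values of $\dn u$ span, for every solution $u$, a subspace that is invariant under $F_u(x,u(x))$ for all $x\in\Omega$. On this subspace they satisfy no non-trivial homogeneous quadratic relation.
\end{theorem*}

The last assertion is a boundary analogue of Petri's condition, whose importance for transversality was shown by Wendl \cite{Wendl} and by Doan and Walpuski \cite{DW}. They perturb the coefficients of the operator, whereas we have only one scalar function on the boundary at our disposal.

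Our starting point is Henry's method of rapidly oscillating solutions \cite[Ch.~8]{Henry}: a persistent relation forces a pseudodifferential operator to have finite rank, so its symbol vanishes. Henry also applies the method to a system, and we claim no novelty for any special cases of our results that his application covers. A related argument gives the generic simplicity of the Stokes spectrum \cite{CKL}.

To treat all systems we add three steps. We apply the symbol computation to the system coupled with its own adjoint, which gives an induction that reaches all derivatives of $\dn u$. We then use the singularity of the Dirichlet-to-Neumann kernel to spread this information over the boundary. Finally we carry it into the interior with the exponentially growing solutions of Sylvester and Uhlmann \cite{SU}. This last step is a finite rank version of Calder\'on's problem, in the spirit of Luecking's theorem on Toeplitz operators \cite{Lue,AR}.

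The third theorem is false in the plane. We do not know whether the first two hold there.

The second section introduces spaces of domains and families of solutions. The third contains the precise statements, and the fourth their proofs. In the fifth section we turn to bifurcation and give three examples concerning the hypotheses. Two appendices collect standard facts on the Dirichlet-to-Neumann map and on paths of Fredholm operators.

\section{Generic domains}
In this section we first prove a form of Sard's theorem, and then we arrange the solutions of a system in smooth families.

The dot denotes the bilinear product on $\R^N$ or $\C^N$, and ${}^T$ the transpose with respect to it. For a matrix function $R$, the space $\ker(\Delta+R)$ is always taken with Dirichlet conditions. It has the same dimension as $\ker(\Delta+R^T)$. By unique continuation \cite{Cal}, a solution of $(\Delta+R)v=0$ with zero Cauchy data vanishes. All solutions are classical, and hence smooth up to the boundary.

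\subsection{Spaces of domains}
Let $\Omega_0\subset\R^n$, $n\geq3$, be a bounded domain with smooth connected boundary $\Sigma$. Let $X$ be a complete smooth vector field with flow $\Phi_t$ that points strictly outwards along $\Sigma$. Choose $\varepsilon\in(0,\infty]$ such that $(y,t)\mapsto\Phi_t(y)$ embeds $\Sigma\times(-\varepsilon,\varepsilon)$. For $h$ in the Baire space
\[\mathcal H=\{h\in C^\infty(\Sigma):|h|<\varepsilon\},\]
let $\Omega=\Omega_h$ be the bounded domain with boundary $\{\Phi_{h(y)}(y):y\in\Sigma\}$. These domains fill a $C^\infty$-neighbourhood of $\Omega_0$. If $\Omega_0$ is the unit ball, $X(x)=x$ and $\varepsilon=\infty$, we obtain all smooth domains that are strictly star-shaped with respect to $0$, and we call them \emph{star-shaped}.

A statement holds for \emph{generic} $h$, or for a generic domain, if it holds outside a meagre subset of $\mathcal H$. Countably many such statements hold simultaneously.

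We identify $\partial\Omega_h$ with $\Sigma$. We write $g$, $dS$ and $\nu$ for its metric, measure and outer normal, and $\kappa=X\cdot\nu>0$. Locally in $h$, we identify the sets $\overline\Omega_h$ by diffeomorphisms that move only a thin collar of the boundary along $X$. A map between Fr\'echet spaces is smooth if all its iterated directional derivatives exist and are jointly continuous.

\begin{lemma}\label{sard}
Let $\mathcal U\subset\mathcal H\times\R^s$ be open, let $Y$ be a separable Fr\'echet space, and let $f:\mathcal U\to Y$ be smooth. For generic $h$ and every $p$ with $f(h,p)=0$,
\[\im D_hf(h,p)\subset\im D_pf(h,p).\]
In particular, $D_hf(h,p)$ has rank at most $s$.
\end{lemma}

\begin{proof}
The space $Y$ has a separating sequence of continuous functionals, and a decreasing sequence of non-empty affine subspaces of $\R^s$ has non-empty intersection. So we may assume that $Y=\R^m$.

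Suppose the inclusion fails at a zero of $f$. Let $f'$ consist of a maximal set of components of $f$ whose differentials are independent there. Then $Df'$ is onto and $D_pf'$ is not. Moreover, $Df'$ is already onto on $W\times\R^s$, where $W$ is spanned by an initial part of a fixed dense sequence in $C^\infty(\Sigma)$.

Fix one of the countably many pairs $(f',W)$, and let $Z$ be the set of zeros of $f'$ at which $Df'|_{W\times\R^s}$ is onto and $D_pf'$ is not. It is locally closed, so its projection to $\mathcal H$ is a countable union of closed sets. In a slice $(h+W)\times\R^s$, the points of $Z$ are the critical points of the projection from the manifold of regular zeros of $f'$ to $h+W$. By Sard's theorem, the projection of $Z$ meets every $h+W$ in a null set. Hence it has no interior point and is meagre.
\end{proof}

\subsection{Families of solutions}
We consider systems with a parameter $p$ in an open subset of $\R^s$,
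\begin{equation}\label{P}
\Delta U+F(x,U,p)=0\ \text{ in }\Omega_h,\qquad U|_\Sigma=0,
\end{equation}
where $U$ has values in $\R^N$ and $F$ is smooth. We write throughout
\[a=\dn U,\qquad Q(x)=F_U(x,U(x),p).\]

\begin{defi}
Let $\Gamma\subset\Sigma$ be open. A \emph{family with Dirichlet part $\Gamma$} is a smooth map $(h,p)\mapsto U\in C^\infty(\overline\Omega_h,\R^N)$, defined on an open subset of $\mathcal H\times\R^s$, such that
\[\Delta U+F(x,U,p)+\mathcal KU=0,\qquad \gamma:=U|_\Sigma\ \text{ vanishes on }\Gamma,\]
and such that the Dirichlet problem for $L=\Delta+Q+\mathcal K$ is uniquely solvable. Here $\mathcal KU=\sum_j\rho_j\int\rho_j'\cdot U$ for finitely many fixed test functions $\rho_j,\rho_j'$ supported in all the domains concerned. The family is \emph{rigid} if $\gamma$ does not depend on $h$.
\end{defi}

Let $\Lambda$ be the Dirichlet-to-Neumann map of $L$ (cf.\ Appendix \ref{appA}). That of $L^T$ is $\Lambda^T$. For $\phi\in C_c^\infty(\Gamma)$, let $\delta$ denote the derivative with respect to $h$ in the direction $\phi/\kappa$, so that $\phi$ is the normal velocity of the boundary. Let $\dot U$ be the corresponding derivative of $U$ at fixed $x$. Differentiating the equation gives Hadamard's formulas $L\dot U=0$ and $\dot U|_\Sigma=-\phi a+\delta\gamma$. Since $\delta\nu$ is tangential and $U$ vanishes on $\Gamma$, we have on $\Gamma$
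\begin{equation}\label{had}
\delta a=\dn\dot U+\phi c=-\Lambda(\phi a)+\phi c+\Lambda(\delta\gamma),\qquad c=\kappa^{-1}\nabla^2U(X,\nu).
\end{equation}

Let $\gamma'(h,p)$ be smooth boundary data that vanish on an open set $\Gamma'\subset\Gamma$, and let $w$ solve $L^Tw=0$, $w|_\Sigma=\gamma'$. The pair $(U,w)$ solves a semilinear system whose linearisation is triangular with diagonal entries $L$ and $L^T$. So it is a family with Dirichlet part $\Gamma'$ and Neumann data $(a,\Lambda^T\gamma')$. We call it the \emph{adjoint extension} of $U$ by $\gamma'$.

\begin{lemma}\label{cover}
\begin{enumerate}
\item[i)] There are countably many families with Dirichlet part $\Sigma$ such that every solution of \eqref{P} is a member of one of them, with the same $Q$.
\item[ii)] Let $f$ be a smooth map from an open set of triples $(h,p,U)$ to a separable Fr\'echet space. For generic $h$, every solution of \eqref{P} with $f=0$, and every $\phi\in C^\infty(\Sigma)$, there are $\dot p$ and $\dot U$ such that
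\[(\Delta+Q)\dot U+F_p\dot p=0,\qquad \dot U|_\Sigma=-\phi a,\]
and such that the corresponding first variation of $f$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a solution, choose test functions $\rho_j$ that form a basis of a complement of the range of $\Delta+Q$, and test functions $\rho_j'$ that induce a basis of the dual of its kernel. Then $\Delta+Q+\mathcal K$ is invertible. Replace $F$ by $F-\sum t_j\rho_j$, where the $t_j$ are new parameters. The implicit function theorem in H\"older spaces and elliptic regularity give a family. The nearby solutions of \eqref{P} are those of its members that satisfy $t_j=\int\rho_j'\cdot U$. The set of all solutions is second countable, which proves i). For ii), apply Lemma \ref{sard} on each family to $f$ together with the functions $t_j-\int\rho_j'\cdot U$.
\end{proof}

We will combine ii) with Green's formula: if $w|_\Sigma=0$ and $\dot U|_\Sigma=-\phi a$, then
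\begin{equation}\label{green}
\int_\Omega\big(w\cdot(\Delta+Q)\dot U-\dot U\cdot(\Delta+Q^T)w\big)\,dx=\int_\Sigma\phi\;\dn w\cdot a\,dS.
\end{equation}

\section{Main theorems}
The \emph{Neumann span} of a solution $U$ of \eqref{P} is the space $E=\spn\{\dn U(x):x\in\Sigma\}\subset\R^N$.

\begin{theorem}\label{key}
For a generic domain, every $p$ and every solution $U$ of \eqref{P}, the following holds.
\begin{enumerate}
\item[i)] A quadratic form on $\R^N$ that vanishes at $\dn U(x)$ for all $x\in\Sigma$ vanishes on $E$.
\item[ii)] $Q(x)E\subset E$ for all $x\in\overline\Omega$.
\end{enumerate}
\end{theorem}

A matrix function is \emph{irreducible} on a set if its values there have no common invariant complex subspace other than $0$ and the whole space. As in \cite{PW}, the generalised Morse index of \eqref{lin} is the spectral flow of the quadratic forms
\[\mathfrak q_r(v)=\int_\Omega\Big(-\sum_{j}J\partial_jv\cdot\partial_jv+r^2S(rx)v\cdot v\Big)dx,\qquad v\in H^1_0(\Omega,\R^k),\quad r\in[0,1].\]

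\begin{theorem}\label{radii}
Let $S$ be a smooth symmetric matrix function on $\R^n$. For a generic star-shaped domain $\Omega$ the following holds.
\begin{enumerate}
\item[i)] The radius $1$ is not conjugate, and there are only finitely many conjugate radii.
\item[ii)] If $r$ is conjugate and $JS$ is irreducible on $r\Omega$, then the solutions of \eqref{lin} are the multiples of one function $u_r$, and \eqref{cross} does not vanish for $u=u_r$.
\end{enumerate}
If $JS$ is irreducible on every neighbourhood of $0$, then
\[\sfl(\mathfrak q,[0,1])=\sum_{r\ \mathrm{conjugate}}\sgn\int_{\partial(r\Omega)}(J\dn u_r\cdot\dn u_r)\,(x\cdot\nu)\,dS.\]
\end{theorem}

By the main theorem of \cite{PW}, this finite sum is also the Maslov index of \eqref{lin}.

Now let $F:\R^n\times\R^k\to\R^k$ be smooth with $F(x,0)=0$. Let $u$ solve \eqref{general}, with Neumann span $E$ and $Q(x)=F_u(x,u(x))$. We call $u$ \emph{degenerate} if $\ker(\Delta+Q)\ne0$. A \emph{subquotient} of a matrix function on $\Omega$ is the function it induces on $W_2/W_1$, where $W_1\subset W_2$ are complex subspaces invariant under all its values. A \emph{symmetry mode} of $u$ for a matrix function $R$ is a non-zero $v\in\ker(\Delta+R)$ such that
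\[\dn v=T\dn u\quad\text{for a constant linear map $T$ defined on $E$.}\]

\begin{theorem}\label{dichotomy}
For a generic domain, every degenerate solution $u$ of \eqref{general} has a symmetry mode $v$ of one of the following types:
\begin{enumerate}
\item[a)] $R=(Q|_E)^T$, and $T:E\to E$ is skew-symmetric;
\item[b)] $R$ or $R^T$ is a subquotient of the function induced by $Q$ on $\R^k/E$.
\end{enumerate}
In both cases $RT=TQ|_E$ on $\Sigma$. If $F$ does not depend on $x$, then $u$ takes its values in $E$, and $v=Tu$ and $RTu=TF(u)$ in $\Omega$.
\end{theorem}

\begin{cor}\label{simple}
Let $\Omega$ be generic. If $F_u(x,0)$ has $k$ distinct complex eigenvalues for some $x\in\partial\Omega$, then all solutions of \eqref{general} are non-degenerate.
\end{cor}

For autonomous systems we can determine the whole cokernel. For a skew-symmetric matrix $\Theta$ put $N_\Theta(\xi)=\Theta\xi\cdot F(\xi)$. If $N_\Theta\equiv0$, then all solutions satisfy the conservation law $\sum_j\partial_j(\Theta u\cdot\partial_ju)=0$.

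\begin{theorem}\label{noether}
Let $F:\R^k\to\R^k$ be smooth with $F(0)=0$. For a generic domain and every solution $u$ of \eqref{general} with linearly independent components,
\[\ker(\Delta+Q^T)=\{\Theta u:\ \Theta^T=-\Theta,\ N_\Theta\text{ vanishes to infinite order on }u(\overline\Omega)\}.\]
If $F$ is real analytic, the last condition means that $N_\Theta\equiv0$. If moreover $F=J\nabla G$, then
\[\ker(\Delta+Q)=\mathfrak g\,u,\]
where $\mathfrak g$ is the Lie algebra of the group $\{A\in GL(k,\R):A^TJA=J,\ G\circ A=G\}$.
\end{theorem}

\section{Proofs}
We prove the two parts of Theorem \ref{key} first. The other results follow by applying it to auxiliary systems.

\subsection{Proof of Theorem \ref{key} i)}
We fix a countable base of $\Sigma$ consisting of coordinate balls, each with closure inside its chart, and call its members \emph{balls}. For each of the countably many open sets $O$ that occur below, we fix a subspace $\mathcal D(O)\subset C_c^\infty(O)$ of countable dimension that annihilates no non-zero continuous density on $O$. Suppose $\mathcal V$ is a finite-dimensional space of continuous functions on $O$. Then a continuous function that is orthogonal to all $\psi\in\mathcal D(O)$ with $\psi\perp\mathcal V$ belongs to $\mathcal V$. Orthogonality and transposes on $\Sigma$ refer to $dS$.

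Vectors, quadratic forms and elements of $\mathcal D(O)$ will often depend on the solution at hand. We treat them as additional parameters. Since $\mathcal D(O)$ is a countable union of finite-dimensional spaces, each proof uses only countably many families and countably many applications of Lemma \ref{sard}. The lemmas of this subsection hold for generic $h$ and all $p$. The letter $q$ denotes an arbitrary symmetric bilinear form on $\R^N$.

\begin{lemma}\label{first}
Let $U$ be a family and $O\subset\Gamma$ a ball. If $q(a,a)=0$ on $O$, then $q(\partial_ia,\partial_ja)=0$ on $O$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $M_{ij}=q(\partial_ia,\partial_ja)$. Then $q(a,\partial_ja)=0$ and $q(a,\partial_i\partial_ja)=-M_{ij}$. By \eqref{symbol}, the operator $B\phi=\Lambda(\phi a)$ has symbol $b_1+b_0+b_{-1}+\cdots$, where, with the summation convention,
\begin{gather*}
b_1=|\xi|a,\qquad b_0=-\mathrm i|\xi|^{-1}\xi^j\partial_ja+\lambda_0a,\\
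b_{-1}\equiv-\frac1{2|\xi|}\Big(\big(g^{ij}-|\xi|^{-2}\xi^i\xi^j\big)\partial_i\partial_ja+Qa\Big).
\end{gather*}
Here $\lambda_0$ is scalar, and the congruence is modulo scalar multiples of $a$ and of the $\partial_ja$.

By Lemma \ref{sard}, the map $\phi\mapsto q(a,\delta a)|_O$ has finite rank. By \eqref{had} and Lemma \ref{osc}, the symbol of $\phi\mapsto q(a,\phi c-B\phi)$ vanishes. In degree $-1$ this says that
\[\tr_gM-|\xi|^{-2}M_{ij}\xi^i\xi^j=q(a,Qa)\quad\text{for all }\xi\ne0.\]
Hence $M=\mu g$ for some function $\mu$.

The vanishing of the trace-free part of $M$ is a second relation, and we apply the same argument to it. Up to a differential operator in $\phi$ and a term containing $\delta\gamma$, its variation is minus the trace-free part of
\[q(\partial_iB\phi,\partial_ja)+q(\partial_ia,\partial_jB\phi).\]
The symbol of this expression in degree one is
\[q(\mathrm i\xi_ib_0+\partial_ib_1,\partial_ja)+q(\partial_ia,\mathrm i\xi_jb_0+\partial_jb_1)=2\mu\big(|\xi|^{-1}\xi_i\xi_j+|\xi|g_{ij}\big).\]
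This is even in $\xi$, while the degree one symbol of a differential operator is odd. So the trace-free part of $\mu\,\xi\otimes\xi$ vanishes. Since $\dim\Sigma\ge2$, we get $\mu=0$.
\end{proof}

For $x\in\Gamma$, let $E_x\subset\R^N$ be the span of all derivatives $\partial^\alpha a(x)$, $|\alpha|\ge0$. It does not depend on the chart.

\begin{lemma}\label{all}
Let $U$ be a rigid family and $O\subset\Gamma$ a ball. If $q(a,a)=0$ on $O$, then $q$ vanishes on $E_x\times E_x$ for all $x\in O$.
\end{lemma}

\begin{proof}
We show by induction on $m=|\alpha|+|\alpha'|$ that $q(\partial^\alpha a,\partial^{\alpha'}a)=0$ on $O$. Suppose this holds in all orders less than $m$. Differentiation gives in order $m$
\[q(\partial^\alpha a,\partial^{\alpha'}a)=(-1)^{|\alpha|}q(a,\partial^{\alpha+\alpha'}a).\]
For odd $m$ this vanishes by the symmetry of $q$. For $m=2j+2$ it suffices, by polarisation, to prove that $q(\partial_\eta^ja,\partial_\eta^{j+2}a)=0$ for all $\eta\in\mathbb Q^{n-1}$.

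Let $P$ be the differential operator $Pf=q(\partial_\eta^ja,\partial_\eta^jf)$. The relation $q(\partial_\eta^ja,\partial_\eta^ja)=0$ holds on $O$. By Lemma \ref{sard}, all the functions $P\delta a$ therefore lie in a finite-dimensional space $\mathcal V\subset C^\infty(O)$. Take a ball $O'\Subset O$ and $\psi\in\mathcal D(O\setminus\overline{O'})$ with $\psi\perp\mathcal V$, and put $\beta=\Lambda^TP^T\psi$. As the family is rigid, \eqref{had} gives for all $\phi\in C_c^\infty(O')$
\[0=\int\psi\,P\Lambda(\phi a)\,dS=\int\phi\;a\cdot\beta\,dS.\]
Thus $a\cdot\beta=0$ on $O'$. This is a quadratic relation for the Neumann data of the adjoint extension of $U$ by $P^T\psi$. Lemma \ref{first}, applied to that family, gives $\partial_\eta a\cdot\partial_\eta\beta=0$ on $O'$. In terms of the pseudodifferential operator
\[A\phi=P\Lambda\,\partial_\eta^T(\phi\,\partial_\eta a),\]
this means that $\int\psi\,A\phi\,dS=0$ for all $\phi\in C_c^\infty(O')$. Consequently $A\phi$ agrees on $O\setminus\overline{O'}$ with an element of $\mathcal V$. The same is then true of the Schwartz kernel $A(\cdot,y)$ for $y\in O'$.

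If $O'$ is a sufficiently small ball around a given point, restriction to $O\setminus\overline{O'}$ is injective on $\mathcal V$. It follows that for every $y\in O$ there is a unique $v_y\in\mathcal V$ with $A(x,y)=v_y(x)$ for $x\ne y$, and that $v_y$ depends smoothly on $y$. So $A$ is the sum of a smoothing operator and an operator whose kernel is supported on the diagonal, that is, a differential operator. In particular its symbol in degree one is odd in $\xi$.

Since $n-1\ge2$, there is $\xi\ne0$ with $\xi(\eta)=0$. For any such $\xi$, the operators $\partial_\eta$ and $\partial_\eta^T$ commute with multiplication by $e^{\mathrm i\tau\xi\cdot x}$. So the symbol of $A$ in degree one at $\xi$ is
\[q\big(\partial_\eta^ja,\partial_\eta^j(|\xi|\,\partial_\eta^T\partial_\eta a)\big)=-|\xi|\,q(\partial_\eta^ja,\partial_\eta^{j+2}a),\]
where we used the induction hypothesis. This is even in $\xi$, and hence zero.
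\end{proof}

The next lemma makes this local information global.

\begin{lemma}\label{const}
Let $U$ be a rigid family with connected Dirichlet part $\Gamma$. Then $E_x=\spn a(\Gamma)$ for all $x$ in an open dense subset of $\Gamma$. In particular, $a$ has the same span on every non-empty open subset of $\Gamma$, and $q$ vanishes on this span if $q(a,a)=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
The function $\dim E_x$ is bounded and lower semicontinuous, so it is locally constant on an open dense set $\Gamma_0$. On $\Gamma_0$ the spaces $E_x$ form a smooth bundle whose sections are closed under differentiation. Hence $E_x$ is locally constant there.

Let $x\ne y$ be points of $\Gamma_0$, and let $\ell\perp E_x$ and $e\in E_y$ be unit vectors. Write $\Lambda_{\ell e}(\cdot,\cdot)$ for the kernel of the scalar operator $f\mapsto\ell\cdot\Lambda(fe)$. If the family has $s$ parameters, we claim that
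\begin{equation}\label{rank}
\operatorname{rank}\big(\partial_x^\alpha\partial_y^{\alpha'}\Lambda_{\ell e}(x,y)\big)_{\alpha,\alpha'}\le s+2N.
\end{equation}
Choose balls $O\ni x$ and $O'\ni y$ in $\Gamma$ with disjoint closures, such that $\ell\cdot a=0$ on $O$. By Lemma \ref{sard}, the functions $\ell\cdot\delta a|_O$ lie in a space $\mathcal V$ of dimension at most $s+N$. Let $\psi\in\mathcal D(O)$ with $\psi\perp\mathcal V$, and let $\beta=\Lambda^T(\psi\ell)$. As before, $a\cdot\beta=0$ on $O'$.

The adjoint extension by $\psi\ell$ is rigid. By Lemma \ref{all}, the derivatives of $(a,\beta)$ at $y$ span a space which is isotropic for the form $a\cdot\beta$. This space contains a vector $(e,\theta)$, so
\[e\cdot\partial^{\alpha'}\beta(y)=-\theta\cdot\partial^{\alpha'}a(y)\quad\text{for all }\alpha'.\]
Thus the Taylor series at $y$ of $e\cdot\beta=\int\psi(x')\Lambda_{\ell e}(x',\cdot)\,dS(x')$ lies in a fixed space of dimension at most $N$. The admissible $\psi$ have codimension at most $s+N$ in $\mathcal D(O)$, and \eqref{rank} follows.

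Next we show that every $x_0\in\Gamma$ has a neighbourhood in which
\begin{equation}\label{quad}
|\ell\cdot e|\le C|x-y|^2
\end{equation}
for all such $x,y,\ell,e$. Use a chart that is orthonormal at $x_0$. If \eqref{quad} fails, there are sequences with $x_m,y_m\to x_0$ and $|t_m|/\rho_m^2\to\infty$, where $t_m=\ell_m\cdot e_m$ and $\rho_m=|x_m-y_m|$. We may assume that $(x_m-y_m)/\rho_m$ converges to a unit vector $z_0$. By \eqref{kernel},
\[t_m^{-1}\rho_m^n\,\Lambda_{\ell_me_m}(y_m+\rho_mz,\,y_m+\rho_mz')\longrightarrow-c_n|z-z'|^{-n}\]
with all derivatives, locally uniformly for $z\ne z'$. By \eqref{rank}, the matrix of derivatives of the limit at $(z_0,0)$ has finite rank. By analyticity, the derivatives of $|z|^{-n}$ then span a finite-dimensional space. This is false, since they include non-zero homogeneous functions of infinitely many degrees.

Let $\Pi_x$ be the orthogonal projection onto $E_x$. Using \eqref{quad} also with $x$ and $y$ interchanged, we get $\|\Pi_x-\Pi_y\|\le2C|x-y|^2$ for $x,y\in\Gamma_0$ near $x_0$. So $\Pi_x$ extends from $\Gamma_0$ to a function on $\Gamma$ with zero derivative. As $\Gamma$ is connected, $E_x$ is the same space for all $x\in\Gamma_0$, and by density this space is $\spn a(\Gamma)$. The assertion about $q$ now follows from Lemma \ref{all}.
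\end{proof}

Theorem \ref{key} i) follows by applying Lemma \ref{const} to the families of Lemma \ref{cover} i).

\subsection{Proof of Theorem \ref{key} ii)}
We consider one of the families of Lemma \ref{cover} i).

\begin{lemma}\label{block}
For generic $h$, all $p$, all $\ell\perp E$ and all $e\in E$, the operator $\Lambda_{\ell e}$ has finite rank and a smooth kernel.
\end{lemma}

\begin{proof}
The functions $\ell\cdot\delta a$ lie in a space $\mathcal V\subset C^\infty(\Sigma)$ of dimension at most $s+N$. Let $O$ be a finite union of balls with disjoint closures. Then $\Gamma'=\Sigma\setminus\overline O$ is connected, because $\dim\Sigma\geq2$. For $\psi\in\mathcal D(O)$ with $\psi\perp\mathcal V$, and $\beta=\Lambda^T(\psi\ell)$, we have $a\cdot\beta=0$ on $\Gamma'$.

Apply Lemma \ref{const} to $U$ and to its adjoint extension by $\psi\ell$. The span of $(a,\beta)(\Gamma')$ is isotropic and contains a vector $(e,\theta)$. So $e\cdot\beta=-\theta\cdot a$ on $\Gamma'$. It follows that the kernel $\Lambda_{\ell e}$ has rank at most $s+2N$ on $O\times\Gamma'$.

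Any two disjoint finite sets $\{x_i\}$ and $\{y_j\}$ lie in such sets $O$ and $\Gamma'$. So the matrices $(\Lambda_{\ell e}(x_i,y_j))$ have a maximal rank $d<\infty$. Given $x_0\in\Sigma$, choose an invertible $d\times d$ matrix $C$ of this kind. After moving its points slightly, none of them is $x_0$. Adding a row and a column does not raise the rank, so for $x\ne y$ near $x_0$
\[\Lambda_{\ell e}(x,y)=\sum_{i,j}\Lambda_{\ell e}(x,y_j)\,(C^{-1})_{ji}\,\Lambda_{\ell e}(x_i,y).\]
Hence the kernel extends smoothly across the diagonal, and by continuity the extension has rank $d$. Finally, $\ell\cdot e=0$ implies that $\Lambda_{\ell e}$ has order $-1$. Its Schwartz kernel is therefore an integrable function and equals this extension.
\end{proof}

The remaining step does not involve genericity.

\begin{lemma}\label{calderon}
Let $E\subset\R^N$ be a subspace such that $\Lambda_{\ell e}$ has finite rank for all $\ell\perp E$ and $e\in E$. Then $Q(x)E\subset E$ for all $x\in\overline\Omega$.
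\end{lemma}

\begin{proof}
Let $\mathcal S$ be the closed space of all $v\in H^2(\Omega,\C^N)$ with $(\Delta+Q)v=0$ whose Dirichlet and Neumann data both take values in $E_\C=E\otimes\C$. The trace map $\mathcal S\to H^{3/2}(\Sigma,E_\C)$ has finite-dimensional kernel. Its range contains every $f$ for which the solution of $Lv=0$, $v|_\Sigma=f$ satisfies $\mathcal Kv=0$ and has Neumann data in $E_\C$. By assumption these are finitely many continuous linear conditions. So the trace map is Fredholm. Let $-d$ be its index.

Choose Cartesian coordinates, and let $G_\tau$ be the operators in \eqref{faddeev}. For large $\tau$ the operator $1+G_\tau Q$ is invertible on $L^2(\Omega,\C^N)$. If $v\in\mathcal S$, then $(1+G_\tau Q)v$ is harmonic. For $\ell\perp E$ we have $\ell\cdot v\in H^2_0(\Omega)$, and hence
\[\ell\cdot(1+G_\tau Q)v=\ell\cdot v-G_\tau\Delta(\ell\cdot v)=0.\]
So $1+G_\tau Q$ maps $\mathcal S$ injectively into the space $\mathcal E$ of harmonic functions in $H^2(\Omega,E_\C)$. If we identify $\mathcal E$ with $H^{3/2}(\Sigma,E_\C)$, this map is a compact perturbation of the trace map. Its range therefore has codimension $d$ in $\mathcal E$, \emph{independently of $\tau$}.

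Fix $\ell\perp E$ and $e\in E$. For $f\in\mathcal E$ and scalar harmonic $f'\in H^2(\Omega)$, put
\[t_\tau(f,f')=\int_\Omega f'\;\ell\cdot Q(1+G_\tau Q)^{-1}f\,dx.\]
If $f=(1+G_\tau Q)v$ with $v\in\mathcal S$, then $t_\tau(f,f')=-\int f'\Delta(\ell\cdot v)\,dx=0$. Thus the bilinear form $t_\tau$ has rank at most $d$.

For real $\sigma$ with $|\sigma|<\tau$, the function
\[f_\sigma=\exp\big(\tau x_1+\mathrm i\sqrt{\tau^2-\sigma^2}\,x_2+\mathrm i\sigma x_3\big)\]
and its reciprocal are harmonic. By \eqref{faddeev},
\[\lim_{\tau\to\infty}t_\tau(f_\sigma e,1/f_{\sigma'})=\int_\Omega(\ell\cdot Qe)\,e^{\mathrm i(\sigma-\sigma')x_3}\,dx=\int_\R m(t)\,e^{\mathrm i\sigma t}e^{-\mathrm i\sigma't}\,dt,\]
where $m(t)$ is the integral of $\ell\cdot Qe$ over $\Omega\cap\{x_3=t\}$. The bound on the rank passes to the limit. Since exponentials span a dense subspace of $L^2$ of a bounded interval, multiplication by $m$ has finite rank. So $m=0$ almost everywhere. Thus the Fourier transform of $1_\Omega\,\ell\cdot Qe$ vanishes on the third axis. This axis was arbitrary, so $\ell\cdot Qe=0$.
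\end{proof}

The two lemmas complete the proof of Theorem \ref{key}.

\subsection{Proof of Theorem \ref{radii}}
From now on we regard a complex system as a real system of twice the size. Suppose a complex quadratic form vanishes on the Neumann data. Then Theorem \ref{key} i) applies to its real and imaginary parts, and by polarisation the form vanishes on the complex span of the data.

\begin{lemma}\label{parity}
Let $R$ be a smooth complex $d\times d$ matrix function on $\overline\Omega$ that is irreducible on $\Omega$. Let $Z\subset\C^d\oplus\C^d$ be a complex subspace that is invariant under all $R(x)\oplus R(x)^T$ and on which the form $(b,\beta)\mapsto b\cdot\beta$ vanishes. If $Z$ lies in neither summand, then it is the graph of an invertible skew-symmetric matrix $\Theta$ with $\Theta R=R^T\Theta$. In this case $\Theta$ is determined by $R$ up to a factor, and $\dim\ker(\Delta+R)$ is even.
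\end{lemma}

\begin{proof}
The space $Z$ is a proper non-zero submodule of a sum of two simple modules, so it is simple. Both projections are non-zero, so they are isomorphisms and $Z$ is the graph of an invertible intertwiner $\Theta$. Isotropy means that $\Theta$ is skew-symmetric, and uniqueness is Schur's lemma.

The Fredholm operators $\Theta(\Delta+tR):H^1_0\to H^{-1}$, $0\le t\le1$, are skew-symmetric, and the one with $t=0$ is invertible. By Appendix \ref{appB}, all their kernels have even dimension.
\end{proof}

Put $Q=JS$, and write $R_r(x)=r^2R(rx)$ for any matrix function $R$. Then $r$ is conjugate if and only if $\Delta+Q_r$ has a kernel on $\Omega$.

For every finite subset of $\mathbb Q^n$, fix a basis of $\C^k$ in which the corresponding matrices $Q(x)$ are block triangular with irreducible diagonal blocks. The diagonal blocks of $Q$ in these bases form a countable collection of smooth functions $R$ on $\R^n$. The algebra generated by the values of $Q$ on an open set is generated by its values at finitely many rational points. So for every $\Omega$ and $r_0$, one of our bases makes $Q$ block triangular on $r_0\Omega$, with diagonal blocks that are irreducible there.

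Let $R$ be such a block. Let $K=\ker(\Delta+R_{r_0})$ and $K'=\ker(\Delta+R_{r_0}^T)$, and suppose that $K\ne0$. We claim that for generic $\Omega$, and for all $r_0$,
\begin{equation}\label{norad}
\text{for every $0\ne v\in K$ there is $w\in K'$ with }\dn w\cdot\dn v\not\equiv0.
\end{equation}
Otherwise, take any $0\ne w\in K'$ and apply Theorem \ref{key} to the system for $(v,w)$, with $r$ as a parameter. By unique continuation, Lemma \ref{parity} applies to the complex Neumann span. So $\dn w$ is a multiple of $\Theta\dn v$, where $\Theta$ does not depend on $w$. Then $\dim K'=1$, which contradicts the same lemma.

Define $\mathcal C(w,v)=\int_\Omega w\cdot(\partial_rR_r)|_{r=r_0}v\,dx$ on $K'\times K$. We apply Lemma \ref{cover} ii), with parameter $r$, to the system consisting of $\dim K$ copies of $(\Delta+R_r)v=0$, at a basis of $K$. By \eqref{green}, for every $\phi$ there is $\dot r\in\R$ such that
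\begin{equation}\label{line}
\int_\Sigma\phi\;\dn w\cdot\dn v\,dS=-\dot r\;\mathcal C(w,v)\quad\text{for all }w\in K',\ v\in K.
\end{equation}
By \eqref{norad}, the pairing $\mathcal C$ is non-degenerate. If $r_0=1$, we can also apply Lemma \ref{cover} ii) without the parameter. Then \eqref{line} holds with $\dot r=0$, contradicting \eqref{norad}. So no block has a kernel for $r_0=1$, and $1$ is not conjugate.

Now let $r_0$ be conjugate. By Appendix \ref{appB}, every block satisfies $\|(\Delta+R_r)^{-1}\|\le C|r-r_0|^{-1}$ for $r\ne r_0$ near $r_0$. For $r<r_0$ we have $r\Omega\subset r_0\Omega$, so $Q_r$ is still block triangular on $\Omega$. Hence
\[\|(\Delta+Q_r)^{-1}\|\le C(r_0-r)^{-k}\quad\text{for $r<r_0$ near $r_0$}.\]
By Appendix \ref{appB}, this one-sided bound implies that $r_0$ is isolated among the conjugate radii. These form a closed set, and small radii are not conjugate. This proves i).

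Finally, let $Q$ be irreducible on $r_0\Omega$. Then we may take $R=Q$, and $K'=JK$. Let $v_1,\dots,v_m$ be a real basis of $K$. By Theorem \ref{key} ii) and Burnside's theorem, the Neumann span of $(v_1,\dots,v_m)$ in $\R^k\otimes\R^m$ is invariant under $A\otimes1$ for all real $k\times k$ matrices $A$. So it has the form $\R^k\otimes W$. By unique continuation, $W=\R^m$.

By Theorem \ref{key} i), the functions $J\dn v_i\cdot\dn v_j$, $i\le j$, are therefore linearly independent. By \eqref{line} they span a space of dimension at most one. So $m=1$.

For $v=v_1$, the crossing form of $\mathfrak q$ at $r_0$ is $\mathcal C(Jv,v)\ne0$. The function $x\cdot\nabla v$ satisfies $(\Delta+Q_{r_0})(x\cdot\nabla v)=-r_0(\partial_rQ_r)|_{r=r_0}v$. Green's formula then gives, as in \cite[\S5.1]{PW},
\[r_0\,\mathcal C(Jv,v)=\int_\Sigma(J\dn v\cdot\dn v)(x\cdot\nu)\,dS,\]
which is a positive multiple of \eqref{cross}. This proves ii). If all crossings are regular, the spectral flow is the sum of the signatures of the crossing forms (cf.\ \cite[\S2.1]{PW}), and this gives the last assertion. \qed

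\subsection{Proof of Theorem \ref{dichotomy} and Corollary \ref{simple}}
Suppose that $F(x,0,p)=0$ in \eqref{P}. Then $U$ and $\Delta U$ vanish on $\Sigma$, and $\dn U\in E$. It follows that all first and second derivatives of $U$ at points of $\Sigma$ lie in $E$. In particular $c\in E$ in \eqref{had}.

\begin{lemma}\label{auto}
If $F$ in \eqref{P} does not depend on $x$ and $F(0,p)=0$, then on a generic domain every solution takes its values in its Neumann span.
\end{lemma}

\begin{proof}
We have $(\Delta+Q)\partial_jU=0$. By Theorem \ref{key} ii), the class of $\partial_jU$ modulo $E$ solves a linear system with values in $\R^N/E$. Its Cauchy data vanish, so it is zero. Since $U|_\Sigma=0$, the claim follows.
\end{proof}

To prove Theorem \ref{dichotomy}, let $u$ be a solution that has no symmetry mode of type a) or b). We show that $u$ is non-degenerate. Put $a=\dn u$, and let $\Pi$ be the orthogonal projection onto $E^\perp$.

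\emph{Step 1: the restriction to $E$.} We regard the matrix $\Pi$ as a parameter and apply Lemma \ref{cover} ii) with the constraint $\Pi a=0$. For every $\phi$ we obtain $\dot u$ and $\dot\Pi$ with
\begin{equation}\label{udot}
(\Delta+Q)\dot u=0,\qquad\dot u|_\Sigma=-\phi a,\qquad\Pi\,\dn\dot u=-\dot\Pi a.
\end{equation}
The class of $\dot u$ modulo $E$ solves the quotient system and vanishes on $\Sigma$. If it were non-zero, it would be a mode of type b). So every solution of \eqref{udot} has values in $E$.

Let $w\in\ker(\Delta+(Q|_E)^T)$. By \eqref{green}, $\dn w\cdot a=0$. Apply Theorem \ref{key} i) to the system for $(u,w)$, with parameter $\Pi$. The Neumann span is an isotropic subspace of $E\oplus E$ which projects onto the first summand. So it is the graph of a skew-symmetric map. As there is no mode of type a), $w=0$. Hence $\Delta+Q|_E$ is invertible.

\emph{Step 2: a smooth choice of subquotient.} Suppose that $u$ is degenerate. By Step 1, the function induced by $Q$ on $\R^k/E$ has an irreducible subquotient $R$ with $K=\ker(\Delta+R)\ne0$. Put $K'=\ker(\Delta+R^T)$. We need a formula for $R$ that is smooth in $u$.

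From a fixed countable set of bump functions, choose $\chi_1,\dots,\chi_{k^2}$ supported in $\Omega$ such that the matrices
\begin{equation}\label{avg}
\mathbf Q_j=\int\chi_j\,F_u(x,u)\,dx
\end{equation}
have the same linear span as the $Q(x)$, $x\in\Omega$. The condition that a basis of $\C^k$ makes a tuple $\mathbf Q=(\mathbf Q_j)$ block triangular, with irreducible diagonal blocks of given sizes, is semialgebraic. By semialgebraic choice and stratification \cite{BCR}, the space of tuples is a finite union of submanifolds on each of which such a basis can be chosen smoothly. We extend these choices to tubular neighbourhoods. By the Jordan--H\"older theorem we may then assume that
\[R(x)=\pi(\mathbf Q)\,F_u(x,u(x))\,\iota(\mathbf Q),\]
where $(\pi,\iota)$ belongs to a fixed finite list of pairs of smooth matrix-valued maps on open sets of tuples.

\emph{Step 3: a quadratic relation.} Fix $0\ne v\in K$. Apply Lemma \ref{cover} ii) to the system for $(u,v)$, with parameters $\Pi$ and $\mathbf Q$, and with the constraints $\Pi a=0$ and \eqref{avg}. For every $\phi$ we obtain a solution $\dot u$ of \eqref{udot}, and $\dot v$ with
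\[(\Delta+R)\dot v+\dot Rv=0,\qquad\dot v|_\Sigma=-\phi\,\dn v.\]
Here $\dot R$ is the sum of $\pi F_{uu}[\dot u]\iota$ and a term that is linear in the matrices $\int\chi_jF_{uu}[\dot u]\,dx$. So for $0\ne w\in K'$ we have $\int w\cdot\dot Rv\,dx=\int m\cdot\dot u\,dx$, where
\[m\cdot e=w\cdot\pi F_{uu}[e]\,\iota v+\sum_j\chi_j\tr\big(C_jF_{uu}[e]\big),\qquad e\in\R^k,\]
with constant complex matrices $C_j$ that do not depend on $\phi$.

By Step 1 there is a function $z$ with values in $E\otimes\C$ such that
\[\Delta z+(1-\Pi)(Q^Tz+m)=0,\qquad z|_\Sigma=0.\]
Since $\dot u$ has values in $E$, two applications of \eqref{green} give
\[\int_\Sigma\phi\;\dn w\cdot\dn v\,dS=-\int_\Omega m\cdot\dot u\,dx=-\int_\Sigma\phi\;\dn z\cdot a\,dS.\]
Therefore $\dn w\cdot\dn v+\dn z\cdot a=0$ on $\Sigma$.

\emph{Step 4: the contradiction.} The quadruple $(u,v,w,z)$ solves one of countably many semilinear systems with parameters $\Pi$, $\mathbf Q$ and $C_j$. Let $\widehat E$ be its Neumann span. Let $Z$ be the complex span of all $(b,\beta)$ such that $(0,b,\beta,\zeta)\in\widehat E$ for some $\zeta$. By Theorem \ref{key}, $Z$ is isotropic for $b\cdot\beta$ and invariant under $R\oplus R^T$.

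If $Z$ lies in one of the summands, then on $\widehat E$ either $b$ or $\beta$ is a linear function of the first component. Then $v$ or $w$ is a mode of type b), which was excluded. So by Lemma \ref{parity}, $Z$ is the graph of an intertwiner $\Theta$, and $\dim K'$ is even. The Neumann data of $w-\Theta v\in K'$ are now a linear function of $a$. As there is no mode of type b), $w=\Theta v$. Since $w$ was arbitrary and $\Theta$ is unique up to a factor, $\dim K'=1$. This contradiction proves the first assertion of Theorem \ref{dichotomy}.

For the remaining assertions, let $v$ be a mode of either type. Then $R=\pi Q\iota$ or $R=\pi Q^T\iota$ with constant matrices $\pi$ and $\iota$, which we take as parameters. The Neumann span of $(u,v)$ is the graph of $T$. On $\Sigma$ we have $v=0$, so the linearisation of this system has the potential $Q\oplus R$ there. Theorem \ref{key} ii) gives $RT=TQ|_E$ on $\Sigma$. If $F$ does not depend on $x$, Lemma \ref{auto} shows that $u$ has values in $E$ and $v=Tu$. Then $RTu=-T\Delta u=TF(u)$. \qed

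\begin{proof}[Proof of Corollary \ref{simple}]
Let $u$ be degenerate, and let $Q(x_0)=F_u(x_0,0)$ have distinct eigenvalues at the boundary point $x_0$. The map $T$ of Theorem \ref{dichotomy} is non-zero by unique continuation, and $R(x_0)T=TQ(x_0)|_E$.

In case b) the matrices $R(x_0)$ and $Q(x_0)|_E$ have disjoint spectra, so $T=0$. In case a) the bilinear form $Te\cdot e'$ is diagonal in a complex eigenbasis of $Q(x_0)|_E$. It is also skew-symmetric, so again $T=0$. Both cases are impossible.
\end{proof}

\subsection{Proof of Theorem \ref{noether}}
For skew-symmetric $\Theta$ and any solution $u$,
\begin{equation}\label{gradN}
(\Delta+Q^T)\Theta u=-\Theta F(u)+F'(u)^T\Theta u=(\nabla N_\Theta)(u).
\end{equation}
This proves one inclusion.

Conversely, let $w\in\ker(\Delta+Q^T)$. The components of $u$ are independent, so $E=\R^k$ by Lemma \ref{auto}. Lemma \ref{cover} ii) and \eqref{green} give $\dn w\cdot\dn u=0$. By Theorem \ref{key} i), the Neumann span of $(u,w)$ is the graph of a skew-symmetric matrix $\Theta$. By Lemma \ref{auto}, $w=\Theta u$. So $\nabla N_\Theta$ vanishes on $u(\overline\Omega)$ by \eqref{gradN}. Hence $N_\Theta\circ u$ is constant, and it equals $N_\Theta(0)=0$.

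Suppose that some derivative $\partial^\alpha N_\Theta$ vanishes on $u(\overline\Omega)$. Then $(u,0)$ solves the system
\[\Delta u+F(u)=0,\qquad\Delta z+\partial^\alpha N_\Theta(u)=0\]
with parameter $\Theta$, and its Neumann span is $\R^k\oplus0$. Theorem \ref{key} ii) says that $\nabla\partial^\alpha N_\Theta$ vanishes on $u(\overline\Omega)$ as well. By induction, $N_\Theta$ vanishes there to infinite order. If $F$ is analytic, then $N_\Theta\equiv0$.

If $F=J\nabla G$, then $\ker(\Delta+Q)=J\ker(\Delta+Q^T)$. The matrices $A=J\Theta$ are exactly those with $A^TJ+JA=0$, and $N_\Theta(\xi)=\nabla G(\xi)\cdot A\xi$. So $N_\Theta\equiv0$ if and only if $A\in\mathfrak g$. \qed

\section{Bifurcation}
We return to \eqref{nonlin}. Let $V$ be smooth on $\R^n\times\R^k$ with $V(x,0)=0$ and $V_u(x,0)=S(x)$. We do not assume that $V$ is a gradient. After rescaling, \eqref{nonlin} is the system \eqref{P} on $\Omega$ with
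\[F(x,u,r)=r^2JV(rx,u).\]
We call $r$ a \emph{bifurcation radius} if $(r,0)$ is a limit of non-trivial solutions in $\R\times C^{2,\alpha}(\overline\Omega,\R^k)$. For $J=-I$ and gradient nonlinearities, conjugate radii and bifurcation radii coincide by \cite[\S6]{PW}. The next theorem extends this to irreducible systems of any signature on generic domains, and it also excludes secondary bifurcation.

\begin{theorem}\label{bif}
\begin{enumerate}
\item[i)] Let $JS$ be irreducible on every neighbourhood of $0$. For a generic star-shaped domain, and for all $V$ with linearisation $S$, the bifurcation radii are exactly the conjugate radii. At each of them a single smooth curve of solutions crosses the trivial branch.
\item[ii)] Fix $V$. For a generic star-shaped domain, the solution set is a smooth curve near every non-trivial solution $(r,u)$ for which $JS$ is irreducible on $\partial(r\Omega)$.
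\end{enumerate}
\end{theorem}

\begin{proof}
i) A bifurcation radius is conjugate by the implicit function theorem. At a conjugate radius, Theorem \ref{radii} shows that the kernel is spanned by one function $v$, the cokernel by $Jv$, and that $\mathcal C(Jv,v)\ne0$. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}.

ii) It suffices to show that the derivative of the equation with respect to $(r,u)$ is onto. Let $w\in\ker(\Delta+Q^T)$ be orthogonal to $F_r$. Lemma \ref{cover} ii) and \eqref{green} give $\dn w\cdot\dn u=0$. The Neumann span of $u$ is non-zero by unique continuation. It is invariant under $Q(x)=r^2JS(rx)$ for $x\in\Sigma$, so it is $\R^k$.

By Theorem \ref{key}, the Neumann span of $(u,w)$ is the graph of a skew-symmetric $\Theta$ with $\Theta Q=Q^T\Theta$ on $\Sigma$. The symmetric matrix $J$ satisfies the same identity, so $\Theta$ is a multiple of $J$ by Schur's lemma. Hence $\Theta=0$, and $w=0$ by unique continuation.
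\end{proof}

We close with three examples on the role of genericity, irreducibility and dimension.

\subsubsection*{Example I: An interval of conjugate radii}
Helfer's phenomenon does occur on special domains in $\R^3$. Let $\chi$ be smooth, with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. Put $b=-\chi''/t$, and choose $c\in C_c^\infty(2,3)$ with $\int c=1$ and $\int tc=\int t^2c=0$. After a rotation of $\R^2$, the system
\[\Delta u_2+c(|x|)u_1=0,\qquad\Delta u_1+b(|x|)u_2=0\]
has the form \eqref{lin} with $J=\diag(-1,1)$. For $\rho\ge3$ it has the smooth solution $u=y(|x|)/|x|$, where
\[y_1(t)=\chi(t)-t/\rho,\qquad y_2(t)=t-\int_0^t(t-s)c(s)y_1(s)\,ds.\]
We have $y_1(\rho)=0$, and $y_2(t)=0$ for $t\ge3$. So for the ball of radius $6$, every $r\in[\frac12,1]$ is conjugate. By Theorem \ref{radii}, arbitrarily small deformations of this ball leave only finitely many conjugate radii.

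\subsubsection*{Example II: A reducible system}
The following is a variant of Example II in \cite{PW}:
\[\Delta u+u+3u^2v+v^3=0,\qquad-\Delta v-v+u^3+3uv^2=0.\]
Here $V$ is the gradient of $\frac12(u^2-v^2)+u^3v+uv^3$, and $JS$ is the identity. A radius is conjugate whenever $1$ is a Dirichlet eigenvalue of $-\Delta$ on $r\Omega$. Multiplying the equations by $v$ and $u$, adding and integrating gives $\int(u^4+6u^2v^2+v^4)\,dx=0$. So there is no bifurcation on any domain, and irreducibility cannot be dropped from Theorem \ref{bif} i).

\subsubsection*{Example III: Theorem \ref{key} fails in the plane}
Let $\rho$ be a radial bump function on $\R^2$ with integral one, and consider
\[\Delta U_0=\rho,\qquad\Delta U_1=\partial_1\rho,\qquad\Delta U_2=\partial_2\rho\]
with Dirichlet conditions. Let $\Omega$ be any smooth simply connected domain that contains the support of $\rho$, which we take to be a disc around $0$. Let $f$ be its Riemann map, with $f(0)=0$ and $f'(0)>0$. The Poisson kernel is
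\[P(y,x)=P(0,x)\operatorname{Re}\frac{f(x)+f(y)}{f(x)-f(y)}.\]
By the mean value property, $\dn U(x)=P(0,x)\,\big(1,-2f'(0)f(x)\big)\in\R\oplus\C$. Since $|f|=1$ on $\partial\Omega$, these vectors span $\R^3$ and lie on a circular cone, for every such domain.

\section*{Appendix}
\appendix

\section{The Dirichlet-to-Neumann map}\label{appA}
Let $L=\Delta+Q+\mathcal K$ have an invertible Dirichlet problem, with Poisson operator $\mathcal P$, and put $\Lambda=\dn\mathcal P$. Let $\mathcal P_0$ and $\Lambda_0$ be the corresponding scalar operators for $\Delta$. Then $\Lambda_0$ is a classical pseudodifferential operator with symbol $|\xi|+\lambda_0+\lambda_{-1}+\cdots$, where $|\xi|$ refers to $g$ (cf.\ \cite{LU}).

Green's formula gives $\Lambda-\Lambda_0=-\mathcal P_0^T(Q+\mathcal K)\mathcal P$. By the calculus of \cite{BdM}, this is a classical operator of order $-1$ with principal symbol $-Q\int_0^\infty e^{-2t|\xi|}dt$. So the symbol of $\Lambda$ is
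\begin{equation}\label{symbol}
(|\xi|+\lambda_0+\lambda_{-1})I-\frac{Q}{2|\xi|}+\text{terms of degree at most }-2.
\end{equation}
The standard estimates for pseudodifferential kernels \cite[Ch.~VI, \S4]{Stein} show that there is $c_n>0$ such that, in a chart, for $x\ne y$ and $n\ge3$,
\begin{equation}\label{kernel}
\begin{aligned}
\partial_{x,y}^\alpha\big(\Lambda_0(x,y)+c_n|x-y|_{g(x)}^{-n}\big)&=O(|x-y|^{1-n-|\alpha|}),\\
\partial_{x,y}^\alpha\big(\Lambda(x,y)-\Lambda_0(x,y)I\big)&=O(|x-y|^{2-n-|\alpha|}).
\end{aligned}
\end{equation}

The following lemma is the form of Henry's method that we use.

\begin{lemma}\label{osc}
Let $O\subset\Gamma$ be a ball. Let $A$ be a classical pseudodifferential operator and $P$ a differential operator on $O$. Let $\phi\mapsto\gamma_\phi$ be a continuous linear map from $C_c^\infty(O)$ to the smooth functions on $\Sigma$ that vanish on $\Gamma$. If $\phi\mapsto A\phi+P\Lambda\gamma_\phi\in C^\infty(O)$ has finite rank, then all homogeneous terms $\sigma_j$ of the symbol of $A$ vanish.
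\end{lemma}

\begin{proof}
Let $\chi,\psi\in C_c^\infty(O)$ with $\chi=1$ near the support of $\psi$. Take $\phi=\chi e^{\mathrm i\tau\xi\cdot x}$ with $\xi\ne0$, and pair the result with $\psi e^{-\mathrm i\tau\xi\cdot x}$. For a continuous operator of finite rank with smooth range, the pairing is $O(\tau^{-\infty})$, because its coefficients grow at most polynomially.

The term $P\Lambda\gamma_\phi$ also contributes $O(\tau^{-\infty})$. Indeed, $\gamma_\phi$ grows at most polynomially, while $\Lambda^TP^T(\psi e^{-\mathrm i\tau\xi\cdot x})=O(\tau^{-\infty})$ on $\Sigma\setminus\Gamma$ by pseudolocality. The term $A\phi$ has the asymptotic expansion $\sum_j\tau^j\int\psi\,\sigma_j(x,\xi)\,dS$. So all $\sigma_j$ vanish.
\end{proof}

Finally we recall the estimate of Sylvester and Uhlmann \cite{SU}, for the complex frequency $\tau(1,\mathrm i,0,\dots,0)$. For $\tau\ge1$ there is a fundamental solution $g_\tau$ of $\Delta$ on $\R^n$ such that $G_\tau f=(g_\tau*(1_\Omega f))|_\Omega$ satisfies
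\begin{equation}\label{faddeev}
\|e^{-\tau x_1}G_\tau f\|_{L^2(\Omega)}\le C\tau^{-1}\|e^{-\tau x_1}f\|_{L^2(\Omega)}.
\end{equation}
As for any fundamental solution, $G_\tau:L^2(\Omega)\to H^2(\Omega)$ is bounded, $\Delta G_\tau f=f$, and $G_\tau\Delta v=v$ for $v\in H^2_0(\Omega)$.

\section{Paths of Fredholm operators}\label{appB}
Let $L_t$ be a smooth path of Fredholm operators of index zero between Hilbert spaces, and let $m=\dim\ker L_{t_0}>0$. Split off the kernel and the cokernel of $L_{t_0}$. The remaining block is invertible for $t$ near $t_0$, and its Schur complement is a smooth $m\times m$ matrix $M(t)$ with $M(t_0)=0$. The kernels of $L_t$ and $M(t)$ are isomorphic, and $\|L_t^{-1}\|$ is comparable to $\|M(t)^{-1}\|$. The derivative $M'(t_0)$ is the map from the kernel to the cokernel induced by $\dot L_{t_0}$. We use three consequences.

\begin{enumerate}
\item[i)] If $M'(t_0)$ is invertible, then $\|L_t^{-1}\|\le C|t-t_0|^{-1}$ for $t\ne t_0$ near $t_0$.
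\item[ii)] If $\|L_t^{-1}\|\le C(t_0-t)^{-k}$ for $t<t_0$ near $t_0$, then $|\det M(t)|\ge c\,(t_0-t)^{km}$ for these $t$. So the smooth function $\det M$ has a zero of finite order at $t_0$, and $L_t$ is invertible for all $t\ne t_0$ near $t_0$.
\item[iii)] If the $L_t$ are skew-symmetric maps from a space to its dual, then $M(t)$ is skew-symmetric with respect to dual splittings. Its rank is even, so the parity of $\dim\ker L_t$ is locally constant.
\end{enumerate}

\end{document}
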